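\documentclass[a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\hs}[1]{\left\|#1\right\|_{\rm HS}}

\title{How often can vector-like leptons decay into each other?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Searches for vector-like leptons (VLL) assume that the members of a doublet are degenerate and decay directly into Standard Model (SM) leptons. It has been argued that both assumptions may fail when each SM family has its own partner. We decide this question for any number of iso-doublets, or any number of iso-singlets, with Dirac neutral leptons and arbitrary complex mixings with all three families. There is no expansion in the mixing angles.

\medskip\noindent
Let $s$ be the sine of the largest heavy--light mixing angle. For every VLL well above the Higgs mass, the tree-level width into all lighter VLLs, including three-body decays through $W^*$ and $Z^*$, is at most $2s^2/(1-s^2)^2$ times the width into SM leptons. The constant 2 cannot be lowered below $7/4$. We also write the one-loop $\Delta\rho$ as a sum of squares and obtain a Veltman-type inequality, with optimal constant, for any number of doublets. For masses above 300 GeV, $\Delta\rho\le10^{-3}$ keeps every charged--neutral splitting below 50 GeV and the cascade branching ratio of the lightest doublet below 1\%. Finally, we show that the branching ratios of a charged VLL determine those of its neutral partner, with an explicit error bound.
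\end{abstract}

\newpage
\tableofcontents
\newpage

\section{Introduction}

The Standard Model (SM) accommodates the masses and mixings of fermions but does not explain them. Many attempts at an explanation introduce vector-like leptons (VLL), usually several of them. ATLAS excludes iso-doublet partners of the electron (muon) below 1220 (1270) GeV and iso-singlet partners below 320 (400) GeV \cite{ATLAS}. These limits refer to models with a single multiplet and no right-handed neutrinos \cite{KM}.

A wider framework was proposed by Baspehlivan, Dagli, Delialioglu and Sultansoy \cite{BDDS}. They included right-handed neutrinos and computed production and decays of a charged lepton $E$ and a neutral lepton $N$ mixed with one SM family. The two masses and four mixing angles were treated as independent. They found that for a doublet the cascade $E\to WN$ dominates once it is open. The three-body region and the full $6\times6$ mass matrices were left for later study. Ref.~\cite{BDYS} went on to argue that with three doublets nothing enforces degeneracy, so that the LHC analyses should be repeated with cascades included.

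For one multiplet the situation is known from work on vector-like quarks. Gauge invariance ties the splitting to the mixing angles, and precision data limit both \cite{DF,Handbook,Fajfer}. For several doublets, parametrizations of the weak currents are available \cite{Doublets}. The oblique parameters are known as sums over mass eigenstates \cite{LS,AJL}, but these sums contain terms of both signs and do not directly limit any splitting. A recent account of constraints on VLL models is given in \cite{Daberstiel}.

The one-multiplet argument does not simply carry over. When heavy states are close in mass, the angles between them can be large however weakly they mix with the SM. Moreover, one state may couple to SM leptons much more weakly than the others, so that even a small cascade width could dominate. We derive bounds which hold uniformly in all such cases and do not depend on the number of multiplets. The main ones are Equation~\eqref{eq:veltman} for the splittings, Equation~\eqref{eq:main} for the cascades and Equation~\eqref{eq:partner} for the branching ratios. To our knowledge they are new.

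Section 2 describes the models and the experimental input. Section 3 contains the Lagrangians and the bounds on masses. Production is treated in section 4 and decays in section 5. Examples follow in section 6, and conclusions and recommendations in section 7.

\section{Phenomenological arguments for several vector-like families}

\subsection{Models}

The $E_6$ GUT contains one vector-like lepton doublet per family, and Flavor Democracy can be realized with either singlets or doublets (see \cite{BDDS} and references therein). Recent explanations of the fermion mass hierarchy use whole chains of singlets \cite{Chains,HanWu}. We therefore study two extensions of the SM with three right-handed neutrinos:
\begin{itemize}
\item[a)] the \emph{iso-doublet case}, with $n$ vector-like doublets $(N,E)$;
\item[b)] the \emph{iso-singlet case}, with any numbers of charged and neutral vector-like singlets.
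\end{itemize}
All renormalizable couplings that conserve total lepton number are allowed. As in the width formulas of \cite{BDDS,BDYS}, there is one Higgs doublet, neutral leptons are Dirac particles and SM lepton masses are neglected. Masses and widths are computed at tree level, and $\Delta\rho$ at one loop.

\subsection{Experimental input}

Data enter only the numerical illustrations. Let $s_E$ and $s_N$ be the sines of the largest heavy--light mixing angles in the charged and neutral sectors, defined precisely below. For a doublet mixed with $e$, $\mu$ or $\tau$ alone, the 95\% CL limits on $s_E$ are 0.020, 0.048 and 0.034; for a charged singlet they are 0.021, 0.030 and 0.033 \cite{deBlas}. In both cases the squares add up to less than 0.004. The global electroweak fit gives $\rho_0=1.00031\pm0.00019$ \cite{PDG}. We adopt the looser working values
\begin{equation}
s_E^2\le 0.005,\qquad \Delta\rho\le10^{-3}.
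\label{eq:input}
\end{equation}
They are inputs and not the outcome of a new fit. No limit on $s_N$ is assumed, since in the iso-doublet case it describes mixing with the unobserved $\nu_R$.

\section{Interaction Lagrangians and mass spectrum}

\subsection{Mass terms and mixings}

In the iso-doublet case, rotate the $3+n$ left-handed doublets so that only $n$ of them have bare masses. The most general mass and Higgs terms are then
\begin{equation}
-L=\sum_{(F,f)=(E,e),(N,\nu)}\Big[\overline{F^0_L}\,D\,F^0_R+\Big(1+\frac H\eta\Big)\big(\overline{F^0_L}\,X_F f^0_R+\overline{f^0_L}\,m_f f^0_R\big)\Big]+{\rm h.c.},
\label{eq:mass}
\end{equation}
where $\eta=246$ GeV, the $X_F$ are arbitrary $n\times3$ matrices and $D$ is an invertible $n\times n$ matrix. Gauge invariance requires the \emph{same} $D$ for $E$ and $N$. The iso-singlet case follows by exchanging $L\leftrightarrow R$ and allowing independent matrices $D_E$ and $D_N$.

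If a light mass eigenstate of mass $m_\ell$ has components $\chi_{L,R}$ along $F^0_{L,R}$, its eigenvalue equation gives $D^\dagger\chi_L=m_\ell\chi_R$. Left-handed mixings of doublets are thus suppressed by $m_\ell/M$ relative to right-handed ones, and are not free parameters. From now on $m_f=0$.

The singular value decomposition of the $n\times(3+n)$ matrix $(X_F,D)$ reads
\begin{equation}
X_F=U_FM_FS_F,\qquad D=U_FM_FC_F,\qquad S_FS_F^\dagger+C_FC_F^\dagger=1 .
\label{eq:svd}
\end{equation}
Here $U_F$ is unitary and $M_F$ is diagonal, with physical masses $M_{F_1}\le\dots\le M_{F_n}$. Completing the rows $(S_F,C_F)$ to a unitary matrix, we obtain the mass eigenstates
\begin{equation}
\binom{f_R}{F_R}=\begin{pmatrix}A_F&B_F\\S_F&C_F\end{pmatrix}\binom{f^0_R}{F^0_R},\qquad F_L=U_F^\dagger F_L^0 .
\label{eq:rot}
\end{equation}
Their couplings are listed in Appendix~\ref{app}.

We write $|\cdot|$ for the length of a vector, $\|\cdot\|$ for the largest singular value of a matrix, and $\hs{Y}^2=\tr Y^\dagger Y$. Define
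\begin{equation}
s_F=\|S_F\|,\qquad c_F=\sqrt{1-s_F^2},\qquad s=\max(s_E,s_N),\qquad c=\sqrt{1-s^2}.
\end{equation}
For one multiplet and one family, $s_F$ is the $s_R^F$ (doublet) or $s_L^F$ (singlet) of \cite{BDDS}. For doublets we also use
\begin{equation}
V=U_N^\dagger U_E,\qquad K_F=U_FM_F^2U_F^\dagger=DD^\dagger+X_FX_F^\dagger .
\end{equation}
The smallest eigenvalue of $C_FC_F^\dagger$ is $c_F^2$, and $D^{-1}X_F=C_F^{-1}S_F$. Therefore
\begin{equation}
c_F^2K_F\le DD^\dagger\le K_F,\qquad \|C_F^{-1}\|=\frac1{c_F},\qquad \|D^{-1}X_F\|=\frac{s_F}{c_F},
\label{eq:basic}
\end{equation}
where matrix inequalities are meant as inequalities of quadratic forms.

\subsection{Iso-doublet: Splittings and mixing angles}

For any $n$ and every $k$,
\begin{equation}
c_E\le \frac{M_{N_k}}{M_{E_k}}\le\frac1{c_N}.
\label{eq:ratio}
\end{equation}
Indeed, Equation~\eqref{eq:basic} gives $c_E^2K_E\le K_N$ and $c_N^2K_N\le K_E$, and by the min--max principle the ordered eigenvalues obey the same inequalities. This extends the known relation $M_Ec_E=M_Nc_N$ for $n=1$ \cite{DF,Handbook}, which shows that both ends can be reached. We call $E_k$ and $N_k$ partners.

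\subsection{Iso-doublet: Splittings and the \texorpdfstring{$\rho$}{rho} parameter}

Equation~\eqref{eq:ratio} still permits a large splitting if $s_N$ is large. To exclude this, define
\begin{equation}
\Delta^2=\sum_{i,j}|V_{ji}|^2(M_{E_i}-M_{N_j})^2\ \ge\ \sum_k(M_{E_k}-M_{N_k})^2 .
\label{eq:Delta}
\end{equation}
The inequality is that of Hoffman and Wielandt \cite{HW}: the matrix $|V_{ji}|^2$ is an average of permutation matrices, and the ordered pairing gives the smallest sum. We show that
\begin{equation}
\boxed{\ \Delta\rho\ \ge\ \frac{c_E^2c_N^2\,\Delta^2}{3\pi^2\eta^2}\ }
\label{eq:veltman}
\end{equation}
for all $n$, $D$, $X_E$ and $X_N$. The coefficient $1/3\pi^2$ is optimal. It is four times Veltman's coefficient for a weakly split chiral doublet \cite{Veltman}.

\medskip\noindent\textbf{a) $\Delta\rho$ as a sum of squares}\medskip

\noindent
This step holds for any Dirac lepton sector of charges $0$ and $-1$ made of singlets and doublets, even if both are present. Let $\mathcal M$ be the full mass matrix, $t$ the squared Euclidean loop momentum, and
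\[
\mathcal G^L=(t+\mathcal M\mathcal M^\dagger)^{-1},\qquad \mathcal G^R=(t+\mathcal M^\dagger\mathcal M)^{-1},\qquad \mathcal B=\mathcal G^L\mathcal M .
\]
After the Dirac trace and the angular average, the lepton loop shifts the squared mass of $W^a$ at zero momentum by
\begin{equation}
\Pi_a=-\frac{g^2}{16\pi^2}\int_0^\infty\! dt\,\tr\Big[t^2(T^a_L\mathcal G^L)^2+t^2(T^a_R\mathcal G^R)^2+4t\,T_L^a\mathcal B\,T^a_R\mathcal B^\dagger\Big],
\label{eq:Pi}
\end{equation}
with a regulator understood, and $\Delta\rho=(\Pi_1-\Pi_3)/m_W^2$. This is the integral form of the standard result \cite{LS}, given as Equations (42)--(43) of \cite{AJL}.

The generators $T^a$ vanish on singlets and are half the Pauli matrices on doublets. Let $Y$ be any of $\mathcal G^L$, $\mathcal G^R$, $\mathcal B$. Let $Y_N$ and $Y_E$ be its doublet--doublet blocks in the two charge sectors, and put $\delta Y=Y_E-Y_N$. Then
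\[
\tr T^3YT^3Y^\dagger-\tr T^1YT^1Y^\dagger
=\tfrac14\hs{Y_N}^2+\tfrac14\hs{Y_E}^2-\tfrac12{\rm Re}\tr Y_NY_E^\dagger=\tfrac14\hs{\delta Y}^2 .
\]
Using $m_W=g\eta/2$ we find
\begin{equation}
16\pi^2\eta^2\Delta\rho=\int_0^\infty\! dt\,\Big[t^2\hs{\delta\mathcal G^L}^2+t^2\hs{\delta\mathcal G^R}^2+4t\hs{\delta\mathcal B}^2\Big].
\label{eq:sos}
\end{equation}
The doublet--doublet block of $\mathcal M$ is common to both charges, so each $\delta Y$ falls as $t^{-2}$. The three integrals converge separately, which justifies removing the dimensional regulator. In particular $\Delta\rho\ge0$ for all mixings. The sign of such contributions was studied long ago in \cite{EJV}.

\medskip\noindent\textbf{b) Lower bound}\medskip

\noindent
In the iso-doublet case put $G_F=(t+K_F)^{-1}$ and $G=G_E-G_N$. The light left-handed doublets cancel in Equation~\eqref{eq:sos}. The remaining blocks are $\mathcal G^L_F=G_F$, $\mathcal B_F=G_FD$ and $\mathcal G^R_F=(1-D^\dagger G_FD)/t$, so the integrand is
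\[
t^2\tr G^2+4t\tr(GDD^\dagger G)+\tr(GDD^\dagger GDD^\dagger).
\]
For positive matrices $Y$ and $Y'$, the trace $\tr(GYGY')$ increases with each of them. By Equation~\eqref{eq:basic} the integrand is therefore at least
\[
c_E^2c_N^2\Big[t^2\tr G^2+2t\tr(GK_EG)+2t\tr(GK_NG)+\tr(GK_EGK_N)\Big].
\]
Write $M=M_{E_i}$, $m=M_{N_j}$ and $R=(t+M^2)(t+m^2)$. Since $(U_N^\dagger GU_E)_{ji}=V_{ji}(m^2-M^2)/R$, we obtain
\begin{equation}
16\pi^2\eta^2\Delta\rho\ge c_E^2c_N^2\sum_{i,j}|V_{ji}|^2(M-m)^2I_{ji},\qquad
I_{ji}=(M+m)^2\!\int_0^\infty\! dt\,\frac{R+t(M^2+m^2)}{R^2}.
\end{equation}
Substitute $\tau=(t-Mm)/[(M+m)\sqrt t\,]$, which runs over the real line. Then
\[
R=t(M+m)^2(1+\tau^2),\qquad
\frac{dt}{t}=\frac{2\,d\tau}{\sqrt{\tau^2+4Mm/(M+m)^2}}\ge\frac{2\,d\tau}{\sqrt{1+\tau^2}} .
\]
Together with $M^2+m^2\ge(M+m)^2/2$, this gives
\[
I_{ji}\ge\int_{-\infty}^\infty d\tau\Big[\frac{2}{(1+\tau^2)^{3/2}}+\frac1{(1+\tau^2)^{5/2}}\Big]=4+\frac43=\frac{16}3 ,
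\]
and Equation~\eqref{eq:veltman} follows. For $n=1$ and $s\to0$ every step becomes an equality, so the coefficient cannot be increased.

\medskip\noindent\textbf{c) Elimination of the neutral mixing}\medskip

\noindent
Equation~\eqref{eq:svd} gives
\[
C_N^{-1}=C_E^{-1}M_E^{-1}V^\dagger M_N=C_E^{-1}\big[V^\dagger+M_E^{-1}(V^\dagger M_N-M_EV^\dagger)\big].
\]
Since $\hs{V^\dagger M_N-M_EV^\dagger}=\Delta$, taking norms yields
\begin{equation}
c_N\ge\frac{c_E}{1+\Delta/M_{E_1}} .
\label{eq:cN}
\end{equation}
Put $\Delta_0=\pi\eta\sqrt{3\Delta\rho}$. Equations~\eqref{eq:veltman} and \eqref{eq:cN} give $c_E^2\Delta\le\Delta_0(1+\Delta/M_{E_1})$. Hence, provided $c_E^2M_{E_1}>\Delta_0$,
\begin{equation}
\Big[\sum_k(M_{E_k}-M_{N_k})^2\Big]^{1/2}\le\Delta\le\frac{\Delta_0}{c_E^2-\Delta_0/M_{E_1}} .
\label{eq:split}
\end{equation}
The inputs \eqref{eq:input} give $\Delta_0\le42.4$ GeV, so that $\Delta<50$ GeV for $M_{E_1}\ge300$ GeV. No VLL can then decay into its partner and an on-shell $W$, whatever the number of doublets.

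\section{Production of vector-like leptons}

Consider a state $E_i$ of mass $M$. Let $u$ be the $i$th column of $U_E$, and define the row vectors
\begin{equation}
z=u^\dagger X_E,\qquad
w=\begin{cases}u^\dagger X_N&\text{(iso-doublet)},\\ z&\text{(iso-singlet)}.\end{cases}
\label{eq:zw}
\end{equation}
Thus $z$ is $M$ times the $i$th row of $S_E$. The definitions for a neutral state follow from $E\leftrightarrow N$.

\subsection{Pair production}

Photon couplings are unaffected by mixing. The isospin matrices in the $Z$ couplings of heavy states change by terms $\pm\frac12S_FS_F^\dagger$, of norm at most $s^2/2$.

Associated production of doublet states $E_i$ and $N_j$, with masses $M$ and $m$, depends on the $W$ couplings $g_L=V_{ji}$ and $g_R=(C_NC_E^\dagger)_{ji}$. They satisfy the exact identities
\begin{equation}
\begin{aligned}
a_j&\equiv Mg_R-mg_L=-(S_Nw^\dagger)_j,\\
b_j&\equiv Mg_L-mg_R=\frac mM\,\hat b_j,\qquad \hat b=C_ND^{-1}X_Ez^\dagger .
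\end{aligned}
\label{eq:ward}
\end{equation}
These are the Ward identities behind the Goldstone equivalence theorem \cite{CLT}. To verify them, use Equation~\eqref{eq:svd}:
\begin{align*}
C_NC_E^\dagger M_E&=C_ND^\dagger U_E=C_NC_N^\dagger M_NV=M_NV-S_NX_N^\dagger U_E,\\
M_NC_NC_E^\dagger&=U_N^\dagger DC_E^\dagger=VM_EC_EC_E^\dagger=VM_E-U_N^\dagger X_ES_E^\dagger ,
\end{align*}
and insert $U_N^\dagger=M_NC_ND^{-1}$ in the last term. From Equation~\eqref{eq:basic} and $\|C_N\|\le1$ it follows that
\begin{equation}
\sum_j|a_j|^2\le s_N^2|w|^2,\qquad \sum_j|\hat b_j|^2\le\frac{s_E^2}{c_E^2}|z|^2 .
\label{eq:ab}
\end{equation}

Now $|z|\le Ms_E$, and $U_E^\dagger=M_EC_ED^{-1}$ gives $|w|\le Ms_N/c_N$. Hence $|a_j|\le Ms^2/c$ and $|b_j|\le ms^2/c$. Since $a_j\pm b_j=(M\mp m)(g_R\pm g_L)$,
\begin{equation}
|g_L-g_R|\le\frac{s^2}{c},\qquad |g_L|,\,|g_R|\le\frac{s^2}{c}\,\frac{\max(M,m)}{|M-m|}.
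\label{eq:prod}
\end{equation}
An $EN$ pair is thus produced at full gauge strength only if its relative splitting is at most of order $s^2$. For clearly different masses the cross-section is suppressed by $s^4$.

\subsection{Single production}

Single production of doublets from a charged lepton beam $\ell$ involves the couplings $(C_EB_E^\dagger)_{i\ell}$ for $Z$ exchange and $(C_NB_E^\dagger)_{j\ell}$ for $W$ exchange. Since $\|B_E\|=s_E$, the sum of the squared couplings over all heavy states is at most $s_E^2$ in each case. Additional doublets only share the strength that precision data allow for one.

\section{Vector-like lepton decays}

We give the formulas for $E_i$; those for neutral states follow from $E\leftrightarrow N$ and $\ell\leftrightarrow\nu$. With $r_X=m_X^2/M^2$ and $M>m_H$, put
\[
\Gamma_0=\frac{M}{16\pi\eta^2},\qquad f_{W,Z}=(1-r_{W,Z})^2(1+2r_{W,Z}),\qquad f_H=(1-r_H)^2,\qquad \bar f=\frac{f_Z+f_H}2 .
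\]
One has $f_W\ge f_Z\ge f_H$. The factor $\bar f$ is 0.83 at 300 GeV and increases to 1 at large mass.

\subsection{Decays into SM leptons}

The couplings in Appendix~\ref{app} give, for singlets and doublets alike,
\begin{equation}
\Gamma(E_i\to W\nu)=\Gamma_0f_W|wA_N^\dagger|^2,\qquad
\Gamma(E_i\to Z\ell,\,H\ell)=\tfrac12\Gamma_0f_{Z,H}\,|(zA_E^\dagger)_\ell|^2 ,
\label{eq:direct}
\end{equation}
where neutrino flavors are summed. For one multiplet and one family these reduce to Equations (16)--(27) of \cite{BDDS}, once $s_L^{E,N}=0$ and $M_Ec_E=M_Nc_N$ are imposed for the doublet. Since $A_F^\dagger A_F=1-S_F^\dagger S_F\ge c^2$, their sum satisfies
\begin{equation}
\Gamma_{\rm SM}\ge\Gamma_0\,\bar f\,c^2\,\big(|z|^2+|w|^2\big).
\label{eq:dirlow}
\end{equation}

\subsection{Decays into lighter vector-like leptons}

Let $\Gamma_{\rm casc}$ be the total width into any lighter VLL together with a Higgs boson, a $W$ or a $Z$. The $W$ and $Z$ may be on or off shell and decay into massless SM fermions. For every state, in both the iso-doublet and the iso-singlet case,
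\begin{equation}
\boxed{\ \Gamma_{\rm casc}\ \le\ \frac{2s^2}{\bar f\,c^4}\ \Gamma_{\rm SM}\ }
\label{eq:main}
\end{equation}
No assumption is made about the number of multiplets, the gaps between them or the hierarchy of their couplings. The reason is seen in Equation~\eqref{eq:ward}: the cascade amplitudes of a state are proportional to the same vectors $z$ and $w$ as its direct amplitudes. The proof occupies parts a)--d).

\medskip\noindent\textbf{a) Kinematics}\medskip

\noindent
Let $m<M$ be the daughter mass, $x=m/M$ and $y=x^2$. The standard width for emitting a vector of mass $\mu$ with couplings $g\,g_{L,R}/\sqrt2$ is
\[
\Gamma_2(\mu)=\frac{g^2\lambda^{1/2}}{64\pi M^3}\Big\{(|g_L|^2+|g_R|^2)\Big[\frac{(M^2-m^2)^2}{\mu^2}+M^2+m^2-2\mu^2\Big]-12Mm\,{\rm Re}\,g_Lg_R^*\Big\}.
\]
Here $\lambda^{1/2}=(M^2-m^2)\sqrt{(1-p)(1-q)}$, with $p=\mu^2/(M-m)^2$ and $q=\mu^2/(M+m)^2$. In terms of $a=Mg_R-mg_L$ and $b=Mg_L-mg_R$ this becomes
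\begin{equation}
\widehat\Gamma(\mu)\equiv\frac{\mu^2}{m_W^2}\Gamma_2(\mu)=\Gamma_0\,\frac{1-y}{2}\,\big(Pk_V+Qk_A\big),
\label{eq:hat}
\end{equation}
where
\begin{align*}
P&=(1+x)^2|a+b|^2,& k_V&=(1-p)^{3/2}(1-q)^{1/2}(1+2q),\\
Q&=(1-x)^2|a-b|^2,& k_A&=(1-p)^{1/2}(1-q)^{3/2}(1+2p).
\end{align*}
The width of a virtual $W$ into massless fermions is $\Gamma_W\mu/m_W$. The three-body width is therefore
\begin{equation}
\Gamma(E_i\to N_jW^{(*)})=\int_0^{(M-m)^2}\frac{d\mu^2}{\pi}\,\frac{m_W\Gamma_W}{(\mu^2-m_W^2)^2+m_W^2\Gamma_W^2}\ \widehat\Gamma(\mu).
\label{eq:BW}
\end{equation}
The weight integrates to less than one. A bound on $\widehat\Gamma$ valid for all $\mu$ thus covers the on-shell, threshold and off-shell regions together. The same holds for the $Z$.

Since $0\le q\le p\le1$, we have $k_V\le(1-q)^2(1+2q)\le1$ and
\[
k_V+k_A=\sqrt{(1-p)(1-q)}\,(2+p+q-4pq)\le\Big(1-\frac{p+q}2\Big)(2+p+q)\le2 .
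\]
Treating the cases $P\ge Q$ and $P<Q$ separately gives
\begin{equation}
Pk_V+Qk_A\le\max(P+Q,\,2Q).
\label{eq:PQ}
\end{equation}

\noindent\textbf{b) Charged current}\medskip

\noindent
For doublets $b=x\hat b$ by Equation~\eqref{eq:ward}. Using $4|a||\hat b|\le4|a|^2+|\hat b|^2$,
\begin{align}
\frac{1-y}2(P+Q)&=(1-y)\big[(1+y)|a|^2+y(1+y)|\hat b|^2+4y\,{\rm Re}\,a\hat b^*\big]\label{eq:gold}\\
&\le(1-y)(1+5y)|a|^2+y(1-y)(2+y)|\hat b|^2\le\tfrac95|a|^2+\tfrac34|\hat b|^2 .\nonumber
\end{align}
The other entry in Equation~\eqref{eq:PQ} obeys a stronger bound:
\[
(1-y)Q\le(1-x)^2\big(\tfrac32|a|^2+3x^2|\hat b|^2\big)\le\tfrac32|a|^2+\tfrac3{16}|\hat b|^2 .
\]
Summing over daughters with Equation~\eqref{eq:ab}, we find
\begin{equation}
\sum_j\Gamma(E_i\to N_jW^{(*)})\le\Gamma_0\Big[\frac95s_N^2|w|^2+\frac34\,\frac{s_E^2}{c_E^2}|z|^2\Big].
\label{eq:cc}
\end{equation}
For singlets $g_R=0$ and $Mg_L=(S_Nw^\dagger)_j$. Then $P=Q=(1-y)^2M^2|g_L|^2$, so $\widehat\Gamma\le\Gamma_0|(S_Nw^\dagger)_j|^2$ and Equation~\eqref{eq:cc} holds again.

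\medskip\noindent\textbf{c) Neutral current and Higgs boson}\medskip

\noindent
In both cases the transition $E_i\to E_j$ is governed by $h_j=M(S_ES_E^\dagger)_{ji}=(S_Ez^\dagger)_j$. The $Z$ couples to one chirality with strength $g|h_j|/(2c_WM)$. Its width is given by half of Equation~\eqref{eq:hat} with $P=Q=(1-y)^2|h_j|^2$. The two chiral Higgs couplings are $h_j/\eta$ and $xh_j/\eta$. Thus
\begin{align*}
\Gamma(E_i\to E_jZ^{(*)})&\le\tfrac12\Gamma_0|h_j|^2(1-y)^3,\\
\Gamma(E_i\to E_jH)&=\tfrac12\Gamma_0|h_j|^2\,\frac{\lambda^{1/2}}{M^2}\big[(1+y)(1+y-r_H)+4y\big]\\
&\le\tfrac12\Gamma_0|h_j|^2(1-y)\big[(1+y)^2+4y\big].
\end{align*}
The two bounds add up to $\Gamma_0|h_j|^2(1-y)(1+y)^2$, which is largest at $y=1/3$. Hence
\begin{equation}
\sum_j\Gamma(E_i\to E_jZ^{(*)},\,E_jH)\le\frac{32}{27}\,\Gamma_0\,s_E^2|z|^2 .
\label{eq:nc}
\end{equation}

\noindent\textbf{d) Sum of the channels}\medskip

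\noindent
Both $9/5$ and $3/4+32/27$ are smaller than 2. Equations~\eqref{eq:cc} and \eqref{eq:nc} therefore give
\[
\Gamma_{\rm casc}\le2\,\Gamma_0\,\frac{s^2}{c^2}\,\big(|z|^2+|w|^2\big).
\]
Comparison with Equation~\eqref{eq:dirlow} proves Equation~\eqref{eq:main}.

\medskip\noindent\textbf{e) The constant is nearly optimal}\medskip

\noindent
Take two doublets coupled to one family, with
\[
D={\rm diag}(m,\sqrt2\,m),\qquad X_E=(\theta m,\,-2\epsilon)^T,\qquad X_N=(\theta m,\,\epsilon)^T ,
\]
where $\epsilon/m\ll\theta\ll1$ and $m\gg m_H$. To leading order $s=\theta$, and the state $E_2$ has $z=-2\epsilon$ and $w=\epsilon$, so that $\Gamma_{\rm SM}=5\Gamma_0\epsilon^2$. Its decays into the lighter doublet have $y=1/2$, $k_V=k_A=1$, $a=-s\epsilon$ and $\hat b=h=-2s\epsilon$. Equation~\eqref{eq:gold} gives $\frac{17}4\Gamma_0s^2\epsilon^2$ for the $W$ channel, and part c) gives $\frac92\Gamma_0s^2\epsilon^2$ for the $Z$ and $H$ channels. Hence $\Gamma_{\rm casc}/\Gamma_{\rm SM}\to\frac74s^2$, and the best constant in Equation~\eqref{eq:main} lies between $7/4$ and 2.

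\subsection{The lightest doublet}

The states $E_1$ and $N_1$ have no neutral cascades. By Equation~\eqref{eq:Delta}, each of their charged cascades has $M-m\le\Delta$. If $\Delta<m_W$, the weight in Equation~\eqref{eq:BW} integrates to at most
\[
\int_0^{\Delta^2}\frac{d\mu^2}{\pi}\frac{m_W\Gamma_W}{(m_W^2-\mu^2)^2}=\frac{\Gamma_W}{\pi m_W}\,\frac{\Delta^2}{m_W^2-\Delta^2}.
\]
For these two states Equation~\eqref{eq:main} therefore improves to
\begin{equation}
\Gamma_{\rm casc}\le\frac{\Gamma_W}{\pi m_W}\,\frac{\Delta^2}{m_W^2-\Delta^2}\ \frac{2s^2}{\bar f\,c^4}\ \Gamma_{\rm SM}.
\label{eq:lightest}
\end{equation}

\subsection{Iso-doublet: Branching ratios of partners}

Let $X=(X_E,X_N)$, an $n\times6$ matrix, and $A=A_E\oplus A_N$. For a charged or neutral state with eigenvector $u$, normalize the vector $u^\dagger XA^\dagger$ to unit length. Call the squared moduli of its first three entries $\beta_e,\beta_\mu,\beta_\tau$, and put $\beta_\nu=1-\beta_e-\beta_\mu-\beta_\tau$. Equation~\eqref{eq:direct} then reads
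\begin{equation}
\begin{aligned}
\Gamma(E\to W\nu):\Gamma(E\to Z\ell):\Gamma(E\to H\ell)&=2\beta_\nu f_W:\beta_\ell f_Z:\beta_\ell f_H,\\
\Gamma(N\to W\ell):\Gamma(N\to Z\nu):\Gamma(N\to H\nu)&=2\beta_\ell f_W:\beta_\nu f_Z:\beta_\nu f_H .
\end{aligned}
\label{eq:beta}
\end{equation}
Partners have nearly the same $\beta$'s. For $\alpha=e,\mu,\tau,\nu$,
\begin{equation}
\boxed{\ |\beta_\alpha(E_k)-\beta_\alpha(N_k)|\le\frac{2\kappa s^2}{c^3}\ }\qquad
\kappa=\max_{i\ne k}\frac{M_{E_i}^2}{|M_{E_i}^2-M_{N_k}^2|},
\label{eq:partner}
\end{equation}
with $\kappa=0$ for $n=1$.

The proof follows the method of Davis and Kahan \cite{DK}. Let $u$ and $u'$ be the eigenvectors of $E_k$ and $N_k$, and put $\xi=u^\dagger X$, $\xi'=u'^\dagger X$ and $m=M_{N_k}$. With $J={\rm diag}(1_3,-1_3)$ we have $K_E-K_N=XJX^\dagger$, so $u'^\dagger(K_E-m^2)=\xi'JX^\dagger$. Solving this on the subspace orthogonal to $u$ gives
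\[
\xi'-V_{kk}\,\xi=u'^\dagger(1-uu^\dagger)X=\xi'J\,(K_E^{-1/2}X)^\dagger\,\frac{(1-uu^\dagger)K_E}{K_E-m^2}\,(K_E^{-1/2}X).
\]
The middle factor has norm $\kappa$, and $\|K_E^{-1/2}X\|^2\le\|D^{-1}X\|^2\le2s^2/c^2$ by Equation~\eqref{eq:basic}. The singular values of $A$ lie between $c$ and 1. Hence
\[
|\xi'A^\dagger-V_{kk}\,\xi A^\dagger|\le\frac{2\kappa s^2}{c^3}\,|\xi'A^\dagger| .
\]
This bounds the sine of the angle between $\xi A^\dagger$ and $\xi'A^\dagger$. The difference of the projectors on these two vectors has plus and minus that sine as its only nonzero eigenvalues. No sum of its diagonal entries can therefore exceed the sine in modulus, which is Equation~\eqref{eq:partner}.

For $M\gg m_H$, Equations~\eqref{eq:main}, \eqref{eq:beta} and \eqref{eq:partner} give the sum rule
\begin{equation}
BR(E_k\to W\nu)+\sum_\ell BR(N_k\to W\ell)=1+O\big((1+\kappa)s^2\big).
\end{equation}
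Its $n=1$ version is familiar for vector-like quarks \cite{Handbook}. It rules out the pattern in which both partners decay only through the $W$, which the formulas of \cite{BDDS} give for dominant left-handed mixing. Equation~\eqref{eq:partner} becomes uninformative when two doublets are degenerate to relative accuracy $s^2$.

\subsection{Long-lived vector-like leptons}

One loop effect has to be added when the mixings are tiny. Gauge loops make $E$ heavier than $N$ by about 0.35 GeV, and $E\to N\pi$ then has a decay length of order 1 cm \cite{TW}. The corresponding width, a few times $10^{-14}$ GeV, does not vanish with the mixing and is not included in Equation~\eqref{eq:main}. At $M=1$ TeV one has $\Gamma_{\rm SM}\simeq330\ {\rm GeV}\times(|z|^2+|w|^2)/M^2$. The pion mode therefore competes only for mixings of order $10^{-8}$ or below, where the decays are displaced.

\section{Process examples}

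\subsection{Small mixings}

The benchmark of \cite{BDDS} is $s=0.01$. For a 500 GeV doublet, Equation~\eqref{eq:ratio} then limits the tree-level splitting to about 25 MeV. For every singlet or doublet state above 500 GeV, Equation~\eqref{eq:main} limits the cascade branching ratio to $2.2\times10^{-4}$.

Ref.~\cite{BDDS} illustrates the cascade with $M_E=600$ GeV and $M_N=500$ GeV. If these states are partners, Equation~\eqref{eq:ratio} requires $s_E>0.55$, which is excluded. If they belong to different doublets and $s=0.01$, Equation~\eqref{eq:prod} limits their $W$ coupling to about $6\times10^{-4}$ of the unsuppressed value. Likewise, the three-body example of \cite{BDYS}, with mixings below 0.01 and an unsuppressed transition across more than 40 GeV, is not realized by any mass matrix of the form \eqref{eq:mass}.

\subsection{Arbitrary neutral mixing}

Table~\ref{tab} assumes only the inputs \eqref{eq:input}. Its columns follow in turn from Equations~\eqref{eq:split}, \eqref{eq:cN}, \eqref{eq:lightest} and \eqref{eq:main}, with $m_W=80.4$ GeV and $\Gamma_W=2.1$ GeV. The last column is weak at low masses because $\Delta\rho$ alone tolerates a large $s_N$ there.

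\begin{table}[h]
\centering
\caption{Upper bounds, rounded upwards, for any number of iso-doublets.}
\label{tab}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|}
\hline
All VLL masses above & $\Delta$ [GeV] & $s_N^2$ & Cascade BR of $E_1$, $N_1$ & Cascade BR of any state\\
\hline\hline
300 GeV & 50 & 0.27 & 0.7\% & 55\%\\ \hline
500 GeV & 47 & 0.17 & 0.3\% & 35\%\\ \hline
1 TeV & 45 & 0.09 & 0.08\% & 18\%\\ \hline
2 TeV & 44 & 0.05 & 0.04\% & 10\%\\ \hline
\end{tabular}
\end{table}

\section{Conclusion}

Giving each SM family its own vector-like partner does not make the masses of charged and neutral doublet members independent. For any number of doublets, each charged state has a nearby neutral partner, and the squared splittings add up in the lower bound on $\Delta\rho$. For any number of doublets or of singlets, cascades are suppressed relative to direct decays by the square of the largest mixing angle, including in the three-body region.

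Searches for the lightest promptly decaying doublet can therefore continue to neglect cascades. The other recommendation of \cite{BDDS,BDYS}, to include the channels opened by right-handed neutrinos, remains valid. The ATLAS doublet limits assume $\beta_\nu=0$, whereas $\beta_\nu$ can take any value between 0 and 1. For small mixings, the pair-production rates and branching ratios of an isolated doublet depend only on its mass and on $\beta_e$, $\beta_\mu$ and $\beta_\tau$. We recommend presenting limits in terms of these four parameters.

Our bounds on splittings and cascades do not cover models with additional scalars, with Majorana masses (such as those of the extra $E_6$ singlets), or with vector-like singlets and doublets together. Some such restriction is necessary: a doublet with a Yukawa coupling to a lighter singlet decays into it even at $s=0$. The bounds can thus serve as a test. A prompt cascade exceeding Equation~\eqref{eq:main}, or a splitting exceeding Equation~\eqref{eq:split}, would show that the new sector lies outside both models of section 2, however many multiplets they contain.

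\appendix
\section{Interaction Lagrangians in the mass basis}
\label{app}

We insert Equation~\eqref{eq:rot} into the gauge currents and into Equation~\eqref{eq:mass}, and write
\[
L=-\frac g{\sqrt2}\big(W^+_\mu J^\mu+{\rm h.c.}\big)-\frac g{2c_W}Z_\mu\big(J_N^\mu-J_E^\mu-2s_W^2J^\mu_{\rm em}\big)-\frac H\eta\big(\Sigma_E+\Sigma_N+{\rm h.c.}\big).
\]
The electromagnetic current $J_{\rm em}$ is diagonal.

\medskip\noindent a) Iso-singlet VLLs
\begin{align*}
J^\mu&=(\overline{\nu_L}A_N+\overline{N_L}S_N)\gamma^\mu(A_E^\dagger e_L+S_E^\dagger E_L),\\
J_F^\mu&=(\overline{f_L}A_F+\overline{F_L}S_F)\gamma^\mu(A_F^\dagger f_L+S_F^\dagger F_L),\\
\Sigma_F&=\overline{F_R}\,M_FS_F(A_F^\dagger f_L+S_F^\dagger F_L).
\end{align*}
b) Iso-doublet VLLs
\begin{align*}
J^\mu&=\overline{\nu_L}\gamma^\mu e_L+\overline{N_L}V\gamma^\mu E_L+(\overline{\nu_R}B_N+\overline{N_R}C_N)\gamma^\mu(B_E^\dagger e_R+C_E^\dagger E_R),\\
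J_F^\mu&=\overline{f_L}\gamma^\mu f_L+\overline{F_L}\gamma^\mu F_L+(\overline{f_R}B_F+\overline{F_R}C_F)\gamma^\mu(B_F^\dagger f_R+C_F^\dagger F_R),\\
\Sigma_F&=\overline{F_L}\,M_FS_F(A_F^\dagger f_R+S_F^\dagger F_R).
\end{align*}
Unitarity gives $C_FB_F^\dagger=-S_FA_F^\dagger$, that is, $DB_F^\dagger=-X_FA_F^\dagger$. For doublets this implies
\[
M_EC_EB_F^\dagger=-U_E^\dagger X_FA_F^\dagger,\qquad F=E,N .
\]
In both cases, up to a sign, the couplings of $E_i$ to light leptons in $J$, $J_E$ and $\Sigma_E$ are therefore $wA_N^\dagger/M$, $zA_E^\dagger/M$ and $zA_E^\dagger$. Each involves a single chirality. The two-body formulas of section 5.2 with $m=0$ then give Equation~\eqref{eq:direct}.

\end{document}
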